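# Poisson structures defined by classical r-matrices are integrable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a Lie algebra act on a manifold $M$, and let $r$ be a classical $r$-matrix whose fundamental bivector field $r_M$ is Poisson. Zakrzewski asked for the symplectic groupoid of $(M,r_M)$ and constructed symplectic realizations in special cases. We prove that the groupoid always exists, with no further assumption on the Lie algebra, the $r$-matrix or the action. We also give one closed formula for a covariant phase space, valid in all cases. Under a spectral condition it yields an explicit Hausdorff symplectic groupoid, which for compact groups is the whole of $T^*M$. Examples show that the Yang–Baxter condition cannot be dropped and that a Hausdorff groupoid need not exist.

## 1. Introduction

Let $\mathfrak g$ be a finite-dimensional real Lie algebra acting on a manifold $M$ by a homomorphism $X\mapsto X_M$. Accordingly, groups act on the right. Let $q:T^*M\to M$ be the projection, and define $\mu:T^*M\to\mathfrak g^*$ by $\langle\mu(\alpha),X\rangle=\alpha(X_M)$.

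We regard $r\in\Lambda^2\mathfrak g$ as a skew map $\mathfrak g^*\to\mathfrak g$. It defines a bivector field $r_M$ with bracket $\{f,g\}=\langle r\mu(df),\mu(dg)\rangle$. It is a *classical $r$-matrix* if
$$\varphi(\xi,\eta,\zeta)=-\sum_{\rm cyc}\langle[r\xi,r\eta],\zeta\rangle,$$
a multiple of the Schouten bracket $[r,r]$, is $\mathfrak g$-invariant.

A Poisson manifold is *integrable* if it is the base of a symplectic groupoid. As usual, the space of arrows need not be Hausdorff. Not all Poisson manifolds are integrable [CF2].

### Previous results

Zakrzewski [Z, §3] posed the problem of constructing the symplectic groupoids of covariant Poisson structures such as $r_M$. He treated a weaker version, the construction of a *phase space*: a symplectic manifold of dimension $2\dim M$ with a Poisson surjection onto $M$ and a Lagrangian section. He obtained one in three cases:

- $r$ is triangular, that is, $\varphi=0$.
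- $M=V$ is a representation, $r$ is quasitriangular, and the associated symmetric tensor acts as a scalar on $\Lambda^2V$ [Z, Theorems 6.2 and 6.4].
- $\mathfrak{so}(n)$ acts on $\mathbb R^n$ and $r$ is standard [Z, Theorem 7.1].

The scalar condition already fails for one of his own examples, $\mathfrak{sp}(2n,\mathbb R)$ on $\mathbb R^{2n}$ with $n\ge2$.

Local symplectic groupoids exist for all Poisson manifolds, by Karasev and Weinstein (see [CDW]). The best global results that I know of are the following.

- Xu [X] constructed symplectic groupoids for group actions and triangular $r$-matrices.
- Bursztyn, Iglesias-Ponte and Lu [BIL] proved that every Poisson homogeneous space is integrable. This covers transitive group actions.
- Mouquin [M] constructed local groupoids over mixed products. Lu, Mouquin and Yu [LMY] constructed global ones in the setting of products of flag varieties.
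- Álvarez [A, Theorem 1.1] recently integrated mixed products and couplings with dynamical $r$-matrices in the quasitriangular case. He assumes that the Lie algebroids $\mathfrak g\oplus T^*M$ of the given Poisson actions are integrable.

### New results

In Theorems 1–3, **$r$ is any classical $r$-matrix on any $\mathfrak g$, and $M$ is any $\mathfrak g$-manifold on which $r_M$ is Poisson.**

**Theorem 1.** *The Poisson manifold $(M,r_M)$ is integrable, and so is the Lie algebroid $\mathfrak g\oplus T^*M$ of the action (§2). For holomorphic data, $(M,r_M)$ has a holomorphic symplectic groupoid.*

The action need not be linear, transitive, proper or complete, and $r$ need not be quasitriangular. The theorem applies, for example, to:

- all Poisson structures defined by quasitriangular $r$-matrices and actions with coisotropic stabilizers, and their mixed products [LM];
- the Evens–Lu structures on wonderful compactifications [EL];
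- all the quadratic $r$-matrix Poisson brackets on representations studied in [Zw].

It also shows that Álvarez's assumption always holds for inputs of the form $(M,r_M)$.

To state the explicit results, recall the Drinfeld double $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$. Its bracket extends that of $\mathfrak g$ by
$$[X,\xi]=-\xi\circ\operatorname{ad}X,\qquad [\xi,\eta]=\varphi(\xi,\eta,\cdot)\in\mathfrak g .$$
The natural pairing on $\mathfrak d$ is invariant. By the definition of $\varphi$, the graph $\mathfrak c=\{r\xi+\xi\}$ is a Lagrangian subalgebra complementary to $\mathfrak g$. Put
$$\tau(z)=\frac1z-\coth z,\qquad T(\xi)=\tau(\operatorname{ad}\xi)\in\operatorname{End}\mathfrak d .$$
Since $\tau$ is odd, for $\xi\in\mathfrak g^*$ the operator $T(\xi)$ restricts to a skew map $\mathfrak g^*\to\mathfrak g$, that is, to an element of $\Lambda^2\mathfrak g$.

Let $U\subset T^*M$ be the open set where $\operatorname{ad}\mu(\alpha)$ has no eigenvalue in $\pi i\mathbb Z\setminus\{0\}$. Let $\Pi_0$ be the canonical Poisson structure, with $\{p_j,x^k\}=\delta_j^k$. Using the cotangent lift of the action, define on $U$
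$$\Pi=\Pi_0+\bigl(r+T(\mu)\bigr)_{T^*M}.\tag{1}$$

**Theorem 2.**

(a) *$\Pi$ is Poisson and $\Pi-r_{T^*M}$ is invariant. Thus the lifted action is a Poisson action.*

(b) *The projection $q:(U,\Pi)\to(M,r_M)$ is Poisson.*

(c) *$\Pi$ is nondegenerate exactly on $S=\{\alpha\in U: e^{\operatorname{ad}\mu(\alpha)}\mathfrak g\cap\mathfrak c=0\}$. The zero section lies in $S$ and is Lagrangian.*

So $(S,\Pi)$ is always a phase space. For triangular $r$, the term $T(\mu)$ in (1) vanishes and we recover the formula of [Z, §4.1]. In general (1) is not polynomial in the momenta.

Let $G,G^*,D$ be the simply connected groups of $\mathfrak g,\mathfrak c,\mathfrak d$. A bar denotes the image in $D$.

**Theorem 3.** *Suppose that the action integrates to $G$ and that*

(E) *no operator $\operatorname{ad}\mu(\alpha)$, $\alpha\in T^*M$, has a nonzero purely imaginary eigenvalue.*

*Then*
$$\Gamma=\{(g,\alpha,u)\in G\times T^*M\times G^*:\ \bar g=\bar u\exp\mu(\alpha)\}$$
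*is a Hausdorff Lie groupoid with source $q(\alpha)g^{-1}$, target $q(\alpha)$ and product (7) below. The projection $\Gamma\to T^*M$ is a local diffeomorphism into $S$. With the pullback of $\Pi$, the source-connected component $\Gamma^0$ is a symplectic groupoid of $(M,r_M)$.*

**Corollary 4.**

(a) *If the action comes from a compact connected group, then $(T^*M,\Pi)$ is the source-simply connected symplectic groupoid of $(M,r_M)$.*

(b) *For the standard $r$-matrices of $\mathfrak{sl}(n,\mathbb R)$ and $\mathfrak{sp}(2n,\mathbb R)$ and the defining representation $V$, an open subset of $(T^*V,\Pi)$ is a symplectic groupoid of $(V,r_V)$.*

This gives global groupoids for the standard structures in all three series of [Z, Proposition 4.4]. Section 6 shows that Theorem 1 is sharp in two respects.

### What is borrowed

The Lie algebroid of a Poisson action is due to Lu [L]. We use it in the quasi-Poisson splitting of Bursztyn and Crainic [BC]. Deforming a Hamiltonian space by a dynamical $r$-matrix, as in Theorem 2(a), is an idea from [AKM]; see also [AM2]. Fibre products with $G^*$ over $D$ are used in [BIL] and [A, Example 3.1].

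The new observation is that for $r_M$ this Lie algebroid has an involution. The involution kills the monodromy transverse to the orbits, which is the obstruction absent in the homogeneous case. The same symmetry makes (1) project to $r_M$.

## 2. A Lie algebroid with an involution

We first record the Jacobiator of $r_M$ for an arbitrary $r\in\Lambda^2\mathfrak g$. Take functions $f_1,f_2,f_3$ and a point $x$. Put $\xi_i=\mu(d_xf_i)$ and $X_i=(r\xi_i)_M$. Then
$$\{f_1,\{f_2,f_3\}\}(x)=(X_1X_2f_3-X_1X_3f_2)(x).$$
Summing cyclically gives
$$\sum_{\rm cyc}\{f_1,\{f_2,f_3\}\}(x)=\sum_{\rm cyc}\langle[r\xi_1,r\xi_2],\xi_3\rangle.\tag{2}$$
Our hypothesis that $r_M$ is Poisson therefore says that
$$\varphi(\mu\alpha,\mu\beta,\mu\gamma)=0\quad\text{for all }\alpha,\beta,\gamma\in T_x^*M.\tag{3}$$
Equivalently, $[\mu\alpha,\mu\beta]$ lies in the stabilizer $\mathfrak g_x$.

Let $A=(M\times\mathfrak g)\oplus T^*M$, with anchor $\rho(X+\alpha)=X_M$. For constant sections $X,Y$ and one-forms $\alpha,\beta$, set
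$$[X,Y]_A=[X,Y],\qquad[X,\alpha]_A=\mathcal L_{X_M}\alpha,\qquad[\alpha,\beta]_A=[\mu\alpha,\mu\beta]\in C^\infty(M,\mathfrak g),$$
and extend by skew symmetry and the Leibniz rule.

**Lemma 5.**

(a) *$A$ is a Lie algebroid, and $\sigma(X+\alpha)=X-\alpha$ is an automorphism of it.*

(b) *The map $\psi:A\to\mathfrak d$, $\psi(X+\alpha)=X+\mu\alpha$, is a Lie algebroid morphism.*

(c) *The map $j(\alpha)=r\mu\alpha+\alpha$ identifies the cotangent Lie algebroid of $r_M$ with the subalgebroid $\psi^{-1}(\mathfrak c)$.*

*Proof.* Evaluating on $Y\in\mathfrak g$ shows that
$$\mu(\mathcal L_{X_M}\alpha)=X_M(\mu\alpha)+[X,\mu\alpha].\tag{4}$$

(a) By (3) the anchor preserves brackets, so the Jacobiator is a tensor. It vanishes on $(X,Y,Z)$ and $(X,Y,\alpha)$ because $\mathfrak g$ is a Lie algebra acting on one-forms. It vanishes on $(X,\alpha,\beta)$ by (4) and the invariance of $\varphi$.

It remains to test three exact forms. Take a basis $e_i$ of $\mathfrak g$ and write $f_i=(e_i)_Mf$. With the summation convention,
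$$[[df,dg]_A,dh]_A=\varphi^{ijk}f_i\,g_j\,dh_k .$$
The cyclic sum is $d(\varphi^{ijk}f_ig_jh_k)$, which is zero by (3). The defining formulas show that $\sigma$ preserves the anchor and the bracket.

(b) We need
$$\psi[a,b]_A=\rho(a)(\psi b)-\rho(b)(\psi a)+[\psi a,\psi b].$$
The difference of the two sides is tensorial. It vanishes on $(X,Y)$ and $(\alpha,\beta)$ by definition, and on $(X,\alpha)$ by (4).

(c) The image of $j$ is $\psi^{-1}(\mathfrak c)$, which is a subalgebroid by (b). We have $\rho(j\,df)=\{f,\cdot\}$. Put $r^{ik}=\langle re^i,e^k\rangle$. The $T^*M$-component of $[j\,df,j\,dg]_A$ is
$$r^{ik}f_i\,dg_k-r^{ik}g_i\,df_k=d\{f,g\}.$$
Hence $[j\,df,j\,dg]_A=j\,d\{f,g\}$. ∎

The isotropy Lie algebra of $A$ at $x$ is $\mathfrak l_x=\mathfrak g_x\oplus T_x^*M$, and the two summands are the eigenspaces of $\sigma$. For $\alpha\in T^*_xM$, the operator $\operatorname{ad}\alpha$ vanishes on the kernel of the homomorphism $\psi:\mathfrak l_x\to\mathfrak d$. Therefore:

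(∗) Every nonzero eigenvalue of $\operatorname{ad}\alpha$ on $\mathfrak l_x$ is an eigenvalue of $\operatorname{ad}\mu(\alpha)$ on $\mathfrak d$.

## 3. Proof of Theorem 1

Let $B\to M$ be any Lie algebroid. Let $\mathfrak l_x$ be its isotropy algebra at $x$, let $L_x$ be the simply connected group of $\mathfrak l_x$, and let $\mathcal O_x$ be the leaf through $x$. The *monodromy group* $N_x$ consists of the central elements $v\in\mathfrak l_x$ for which the constant $B$-path $v$ is $B$-homotopic to the zero path. We use two results of Crainic and Fernandes [CF1, §3 and Theorem 4.1].

**(CF1)** There is a homomorphism $\partial:\pi_2(\mathcal O_x,x)\to L_x$ with the following property. If $h:T[0,1]^2\to B$ is a $B$-homotopy from the zero path to a constant path $v\in\mathfrak l_x$, and $\gamma$ is its base map, then $\partial[\gamma]=\exp v$.

**(CF2)** $B$ is integrable if and only if some neighbourhood of the zero section contains no nonzero element of any $N_x$.

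We also use that $\exp:\mathfrak l_x\to L_x$ is injective on the centre. This holds because a connected normal subgroup of a simply connected Lie group is simply connected.

**Lemma 6.** *Let $\sigma$ be an automorphism of $B$ covering the identity of $M$. Let $\psi:B\to\mathfrak d$ be a morphism to a finite-dimensional Lie algebra. If $\psi$ is injective on the $\sigma$-fixed subspace of each $\mathfrak l_x$, then $B$ is integrable.*

*Proof.* Let $v\in N_x$, and let $h$ be a homotopy from $0$ to $v$. Then $\sigma\circ h$ is a homotopy from $0$ to $\sigma v$ **with the same base map**. By (CF1), $\exp v=\exp\sigma v$ in $L_x$. Both $v$ and $\sigma v$ are central, so $v=\sigma v$.

Next, $\psi\circ h$ is a homotopy of $\mathfrak d$-paths from $0$ to the constant path $\psi v$. So $\exp\psi v=e$ in the simply connected group of $\mathfrak d$.

Choose an open neighbourhood $W$ of $0\in\mathfrak d$ on which $\exp$ is injective. Then $\psi^{-1}(W)$ is a neighbourhood of the zero section. If $v\in N_x\cap\psi^{-1}(W)$, then $\psi v=0$. Since $v$ is $\sigma$-fixed, $v=0$. Now apply (CF2). ∎

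*Proof of Theorem 1.* For $B=A$, the $\sigma$-fixed part of $\mathfrak l_x$ is $\mathfrak g_x$, and there $\psi$ is the inclusion. So $A$ is integrable by Lemma 6.

Subalgebroids of integrable Lie algebroids are integrable [MM]. By Lemma 5(c), the cotangent algebroid of $r_M$ is integrable. Its source-simply connected integration is a symplectic groupoid [MX].

For holomorphic data, identify the complex and real duals of $\mathfrak g$ by taking real parts. The same map $r$ is then a real classical $r$-matrix, with three-tensor $\operatorname{Re}\varphi$. Its fundamental bivector field is a nonzero constant multiple of $\operatorname{Re}r_M$, which is therefore integrable. A holomorphic Poisson structure has a holomorphic symplectic groupoid if and only if its real part is integrable [LSX]. ∎

## 4. Proof of Theorem 2

We use the classical dynamical Yang–Baxter equation. For any Lie algebra $\mathfrak d$ with a nondegenerate invariant symmetric form, wherever $T$ is defined,
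$$\sum_{\rm cyc}\bigl\langle(\partial_aT)b+[Ta,Tb],c\bigr\rangle=-\langle[a,b],c\rangle\qquad(a,b,c\in\mathfrak d).\tag{5}$$
This is [AM1, Theorem 4.1], with earlier proofs by Etingof–Varchenko (semisimple case) and Etingof–Schiffmann. It is stated there for $f(z)=\frac12\coth\frac z2-\frac1z$, and $\tau(z)=-2f(2z)$. Equivariance of $T$ gives $\partial_{[X,\xi]}T=[\operatorname{ad}X,T]$ at the point $\xi$.

Put $\mu_X=\langle\mu,X\rangle$. The cotangent lift of $X_M$ is $\hat X=\{\mu_X,\cdot\}_0$, and $\hat X\mu=[\mu,X]$. For a covector $\theta$ on $T^*M$, define $\xi_\theta\in\mathfrak g^*$ by $\langle\xi_\theta,X\rangle=\theta(\hat X)$. With $R=r+T(\mu)$, formula (1) reads
$$\Pi^\sharp\theta=\Pi_0^\sharp\theta+\widehat{R\xi_\theta}.$$
In particular $(\Pi^\sharp\theta)\mu=-\xi_\theta+[\mu,R\xi_\theta]$.

**(a)** Invariance of $\Pi-r_{T^*M}$ follows from equivariance of $T$ and $\mu$.

For the Jacobi identity, fix a point and functions $F_1,F_2,F_3$. Put $\xi_i=\xi_{dF_i}$ and $C(a,b,c)=\langle[a,b],c\rangle$, an alternating form.

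First freeze $R$ at its value at the point. Since $\Pi_0$ is Poisson and invariant, (2) shows that the frozen bracket has Jacobiator $\sum_{\rm cyc}C(R\xi_1,R\xi_2,\xi_3)$. Adding the terms in which $R$ is differentiated, we find that the Jacobiator of $\Pi$ is
$$J=\sum_{\rm cyc}\Bigl(C(R\xi_1,R\xi_2,\xi_3)-\langle(\partial_{\xi_1}T)\xi_2,\xi_3\rangle+\langle(\partial_{[\mu,R\xi_1]}T)\xi_2,\xi_3\rangle\Bigr).$$
By equivariance and skew symmetry of $T$, the last summand equals
$$-C(R\xi_1,T\xi_2,\xi_3)-C(R\xi_1,\xi_2,T\xi_3).$$
Under the cyclic sum, the second of these terms may be replaced by $-C(T\xi_1,R\xi_2,\xi_3)$. Since $R-T=r$, we obtain
$$J=\sum_{\rm cyc}C(r\xi_1,r\xi_2,\xi_3)-\sum_{\rm cyc}\bigl\langle(\partial_{\xi_1}T)\xi_2+[T\xi_1,T\xi_2],\xi_3\bigr\rangle .$$
Both sums equal $-\varphi(\xi_1,\xi_2,\xi_3)$, the first by definition and the second by (5). So $J=0$.

**(b)** Let $\alpha\in U\cap T_x^*M$ and $\beta\in T_x^*M$. Write $z=\operatorname{ad}\alpha$ on $\mathfrak l_x$. By (∗), $Y=\tau(z)\beta$ is defined. Since $\tau$ is odd, $Y\in\mathfrak g_x$. Applying $\psi$ gives $Y=T(\mu\alpha)\mu\beta$.

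Because $Y_M(x)=0$, the vector $\hat Y(\alpha)$ is vertical. It equals
$$-\mathcal L_{Y_M}\alpha=zY=(1-z\coth z)\beta.$$
Also $\Pi_0^\sharp(q^*\beta)$ is the vertical vector $-\beta$. Hence, at $\alpha$,
$$\Pi^\sharp(q^*\beta)=\widehat{r\mu\beta}-(z\coth z)\beta,\tag{6}$$
where the last term is vertical. This projects to $(r\mu\beta)_M$, so $q$ is Poisson.

**(c)** Now write $z=\operatorname{ad}\mu(\alpha)$ on $\mathfrak d$. The equation $\Pi^\sharp\theta=0$ says that $\theta=-d\mu_X$ with $X=R\xi_\theta$. For $\theta=-d\mu_X$ we have $\xi_\theta=zX$. So $\Pi$ is degenerate at $\alpha$ exactly when $X=RzX$ has a nonzero solution $X\in\mathfrak g$.

This equation is $(z\coth z)X=rzX$. On $U$ the substitution $X=\frac{\sinh z}{z}Y$ is invertible on $\mathfrak g$. It turns the equation into $(\cosh z)Y=r(\sinh z)Y$, which says that $e^zY\in\mathfrak c$. This gives the description of $S$.

The zero section lies in $S$ because $\mathfrak g\cap\mathfrak c=0$. All the fields $\hat X$ are tangent to it, so $\Pi^\sharp$ and $\Pi_0^\sharp$ agree on its conormal bundle. Hence it is Lagrangian. ∎

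## 5. The explicit groupoid

We compose arrows from left to right, so $ab$ is defined when $t(a)=s(b)$. Sections of a Lie algebroid are identified with left-invariant vector fields, which are tangent to the $s$-fibres.

### Proof of Theorem 3

By (E), $U=T^*M$. Let $\mathcal A$ be the source-simply connected groupoid of $A$, which exists by Theorem 1.

The morphisms $M\times\mathfrak g\to A\to\mathfrak d$ integrate to groupoid morphisms $M\times G\to\mathcal A$ and $\Psi:\mathcal A\to D$ [MM, MX]. Through the first one, $G$ acts on $\mathcal A$ by left and right multiplication by bisections. We have
$$\Psi(g\cdot\exp\alpha)=\bar g\exp\mu(\alpha),\qquad g^{-1}\cdot\exp(\alpha)\cdot g=\exp(\alpha g).$$
Here $\exp\alpha$ is taken in the isotropy group, and $\alpha g$ is the cotangent lift. The second identity is the integrated form of $[X,\alpha]_A=\mathcal L_{X_M}\alpha$.

**Step 1. The map $\Theta:G\times T^*M\to\mathcal A$, $(g,\alpha)\mapsto g\cdot\exp(-\alpha)$, is a diffeomorphism.**

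Fix $x$. Let $L_x$ be the simply connected group of $\mathfrak l_x$. Let $H_x$ be the identity component of the fixed group of $\sigma$ in $L_x$.

Voglaire [V, Theorem 1.1] proves that the exponential map of a simply connected symmetric space $L/H$ is a diffeomorphism if no $\operatorname{ad}\alpha$, with $\alpha$ in the $(-1)$-eigenspace, has a nonzero purely imaginary eigenvalue. By (E) and (∗) this applies to $L_x/H_x$. So
$$T_x^*M\times H_x\to L_x,\qquad(\beta,h)\mapsto\exp(\beta)h,$$
is a diffeomorphism. In particular $H_x$ is simply connected, and $\mathfrak g_x\subset\mathfrak g$ integrates to a homomorphism $\iota:H_x\to G$.

The group $L_x\times G$ acts on $s^{-1}(x)$ by $a\mapsto l\,a\cdot g^{-1}$. All its orbits are open, since $A_y=\mathfrak l_y+\mathfrak g$ for every $y$. As $s^{-1}(x)$ is connected and simply connected, the action is transitive with connected stabilizers.

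The stabilizer of $1_x$ has as Lie algebra the diagonal copy of $\mathfrak g_x$, so it is the graph of $\iota$. Consequently
$$T_x^*M\times G\to s^{-1}(x),\qquad(\beta,g)\mapsto\exp(-\beta)\cdot g=g\cdot\exp(-\beta g),$$
is a diffeomorphism.

Thus the smooth map $\Theta$ takes each fibre of the submersion $(g,\alpha)\mapsto q(\alpha)g^{-1}$ diffeomorphically onto the corresponding $s$-fibre. This proves the claim.

**Step 2. The groupoid structure.**

Under $\Theta$, the set $\Gamma$ becomes the closed subgroupoid $\{(a,u):\Psi(a)=\bar u\}$ of the Hausdorff groupoid $\mathcal A\times G^*$.

Since $\psi(A_y)+\mathfrak c=\mathfrak d$ for all $y$, the restriction of $\Psi$ to every $s$-fibre is transverse to $G^*\to D$. So $\Gamma$ is a Lie groupoid with Lie algebroid $\psi^{-1}(\mathfrak c)=j(T^*M)$. Its product is
$$(g,\alpha,u)(g',\alpha',u')=(gg'\iota(h),\gamma,uu'),\tag{7}$$
where $h\in H_y$ and $\gamma\in T_y^*M$, with $y=q(\alpha')$, are determined in $L_y$ by
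$$\exp(-\alpha g')\exp(-\alpha')=h\exp(-\gamma).$$

The map
$$G\times G^*\to D,\qquad(g,u)\mapsto\bar u^{-1}\bar g,\tag{8}$$
is a local diffeomorphism, because $\mathfrak d=\mathfrak g\oplus\mathfrak c$. The projection $P:\Gamma\to T^*M$ is its pullback along $\exp\circ\mu$, so $P$ is a local diffeomorphism too.

At a point of $\Gamma$ we have $e^{\operatorname{ad}\mu(\alpha)}\mathfrak g=\operatorname{Ad}_{\bar u}^{-1}\mathfrak g$. This subspace meets $\mathfrak c=\operatorname{Ad}_{\bar u}^{-1}\mathfrak c$ trivially. Hence $P(\Gamma)\subset S$.

**Step 3. For a one-form $\beta$ on $M$, the left-invariant field $(j\beta)^L$ is $P$-related to $\Pi^\sharp(q^*\beta)$.**

We compute how right multiplication moves the coordinate $\alpha\in T_y^*M$ of $g\cdot\exp(-\alpha)$. Right multiplication by $\exp(\epsilon X)$, with $X\in\mathfrak g$, moves it with velocity $\hat X$.

For $\beta\in T_y^*M$, write in $L_y$
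$$\exp(-\alpha)\exp(\epsilon\beta)=h_\epsilon\exp(-\alpha_\epsilon),\qquad h_\epsilon\in H_y .$$
Put $z=\operatorname{ad}\alpha$. Differentiating at $\epsilon=0$ in the right trivialization gives
$$e^{-z}\beta=\dot h-\frac{1-e^{-z}}{z}\,\dot\alpha .$$
The $T_y^*M$-component of this equation is $(\cosh z)\beta=-\frac{\sinh z}{z}\dot\alpha$. So $\dot\alpha=-(z\coth z)\beta$.

Adding the two contributions for $j\beta=r\mu\beta+\beta$ gives exactly (6).

**Step 4. Multiplicativity.**

Let $\omega_S$ be the symplectic form on $S$ with $\omega_S(\Pi^\sharp\theta,\cdot)=\theta$, and put $\omega=P^*\omega_S$. By Step 3 and Theorem 2(c),
$$\omega((j\beta)^L,\cdot)=t^*\beta,\qquad\omega|_{\rm units}=0 .$$

Let $(\mathcal G,\Omega)$ be the source-simply connected symplectic groupoid of $r_M$. With the appropriate overall sign, $\Omega$ has the same two properties [CDW]. Let $p:\mathcal G\to\Gamma^0$ be the canonical morphism. It is a surjective local diffeomorphism.

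The closed form $p^*\omega-\Omega$ is annihilated by all vectors tangent to the $s$-fibres. These fibres are connected, so the form is the pullback by $s$ of its restriction to the units. That restriction is zero. Thus $p^*\omega=\Omega$, and $\omega$ is multiplicative on $\Gamma^0$. ∎

### Proof of Corollary 4

Suppose that an invariant form $B$ identifies $\mathfrak g^*$ with $\mathfrak g$, and that $\varphi=\kappa B([\cdot,\cdot],\cdot)$. Then
$$\mathfrak d=\mathfrak g\otimes\mathbb R[\varepsilon]/(\varepsilon^2-\kappa),\qquad\mathfrak g^*=\varepsilon\mathfrak g .$$
The eigenvalues of $\operatorname{ad}(\varepsilon\xi)$ are $\pm\sqrt\kappa$ times those of $\operatorname{ad}_{\mathfrak g}\xi$. Formula (1) becomes
$$\Pi=\Pi_0+\Bigl(r+\frac1{\operatorname{ad}_{\mathfrak g}\mu}-\sqrt\kappa\,\coth\bigl(\sqrt\kappa\operatorname{ad}_{\mathfrak g}\mu\bigr)\Bigr)_{T^*M}.$$

**(a)** Write $\mathfrak g=\mathfrak z\oplus\bigoplus\mathfrak g_i$, with $\mathfrak z$ the centre and the $\mathfrak g_i$ compact simple. The invariant tensor $\varphi$ is a sum of an element of $\Lambda^3\mathfrak z$ and of terms $\kappa_iB_i([\cdot,\cdot],\cdot)$. The projections of $r$ to the summands are classical $r$-matrices with these three-tensors. In particular the $\mathfrak z$-term is zero.

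Suppose that $\kappa_i>0$. Then the double of $\mathfrak g_i$ is $\mathfrak g_i\oplus\mathfrak g_i$, with $\mathfrak g_i$ diagonal and with a definite form on each ideal. A Lagrangian subalgebra complementary to the diagonal would be the graph of an automorphism without nonzero fixed vectors. A nonzero semisimple Lie algebra has no such automorphism [BM]. So every $\kappa_i\le0$. Hence every $\operatorname{ad}\xi$, $\xi\in\mathfrak g^*$, has real spectrum, and (E) holds.

We recall why (8) is a diffeomorphism here. The subgroup $\bar G$ is the identity component of the fixed group of an involution of $D$, so it is closed. The quotient $D/\bar G$ is simply connected. It has an invariant Riemannian metric, because $G$ preserves an inner product on $\mathfrak g^*$.

The $G^*$-orbit of the base point is open. An open orbit of an isometric action is also closed. So $G^*\to D/\bar G$ is a covering, hence a diffeomorphism. Then $D\cong G^*\times\bar G$, which forces $\bar G\cong G$.

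It follows that $P:\Gamma\to T^*M$ is a diffeomorphism. The $t$-fibres are the cotangent spaces. By inversion, the $s$-fibres are contractible too. So $\Gamma=\Gamma^0$ is source-simply connected.

**(b)** Here $\kappa>0$ and $\mathfrak d=\mathfrak g\oplus\mathfrak g$, with $\mathfrak g$ diagonal.

For $\mathfrak{sl}(n,\mathbb R)$, the matrix $\mu(\alpha)$ is a matrix of rank at most one plus a scalar. For $\mathfrak{sp}(2n,\mathbb R)$, preserving a form $\varpi$, it is an operator $v\mapsto\varpi(x,v)y+\varpi(y,v)x$, whose eigenvalues lie in $\{0,\pm\varpi(x,y)\}$. In both cases the spectrum is real, so (E) holds.

The group $G^*$ consists of the pairs $(an_+,a^{-1}n_-)$, with $a$ in the identity component of the split torus and $n_\pm$ in the opposite unipotent subgroups. It embeds in $D=G\times G$ and meets the diagonal trivially. So (8) is injective, and $P$ is an open embedding. ∎

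## 6. Sharpness

**Proposition 7.** *There is an $r\in\Lambda^2\mathfrak{so}(4,1)$ such that, for the conformal action, $r_{S^3}$ is Poisson and not integrable. So Theorem 1 fails if $[r,r]$ is not required to be invariant.*

*Proof.* On $S^3\subset\mathbb R^4$ take the conformal vector fields
$$J_i=\sum_{j,k\le3}\epsilon_{ijk}x_j\partial_k,\qquad K_i=\partial_i-x_i\sum_{a\le4}x_a\partial_a\qquad(i=1,2,3).$$
Since $\sum x_iJ_i=0$, we have $\sum J_i\wedge K_i=\sum J_i\wedge\partial_i$. Up to a constant, this is the linear Poisson structure of $\mathfrak{so}(3)^*\times\mathbb R$ restricted to $S^3$.

The leaf $x_4=t$, for $|t|<1$, is a sphere of symplectic area $a(t)=\text{const}\cdot\sqrt{1-t^2}$. Its monodromy group is $\mathbb Z\,a'(t)\,dt$ [CF2]. As $t\to0$ with $t\ne0$, the generators are nonzero and tend to zero. This violates (CF2). ∎

**Proposition 8.** *There are an action of $SO_0(2,1)$ on a three-manifold $M$ and a classical $r$-matrix such that $r_M$ is Poisson, but no Hausdorff Lie groupoid integrates it. So the conclusion of Theorem 1 cannot be strengthened to a Hausdorff groupoid, even for group actions.*

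*Proof.* Let $f\ge0$ be a smooth function on $\mathbb R$ with zero set $\{0\}\cup\{1/n:n\ge1\}$. Put
$$M=\{(x_0,x_1,x_2,t):x_0>0,\ x_0^2-x_1^2-x_2^2=f(t)\}.$$
In the global coordinates $(x_1,x_2,t)$, the boosts are $K_i=x_0\partial_i$. The element $r=K_1\wedge K_2$ is a classical $r$-matrix, because $\Lambda^3\mathfrak{so}(2,1)$ is a trivial module. It gives the Poisson structure
$$r_M=(x_1^2+x_2^2+f(t))\,\partial_1\wedge\partial_2 .$$
The Hamiltonian field of $H=\log x_0$ is the rotation $x_1\partial_2-x_2\partial_1$.

Take any Lie groupoid integrating $r_M$. Let $b(t)$ be the image of the unit at $(x_1,x_2,t)=(1,0,t)$ under the time-$2\pi$ flow of $(dH)^L$. It depends continuously on $t$.

Let $I$ be an open interval on which $f>0$. Rescale $(x_1,x_2)$ radially to $w\in\mathbb R^2$ with
$$|w|^2=\log\bigl(1+(x_1^2+x_2^2)/f(t)\bigr).$$
This identifies $M|_I$ with the product of the standard symplectic plane and the zero Poisson structure on $I$. In these coordinates $H=\frac12|w|^2+\frac12\log f(t)$.

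The source-simply connected groupoid of this product is $(\mathbb R^2\times\mathbb R^2)\times T^*I$. Computing the flow there, and mapping to the given groupoid, we get
$$b(t)=\exp\Bigl(\pi\frac{f'(t)}{f(t)}\,dt\Bigr)\qquad(t\in I).$$

On each interval $(\frac1{n+1},\frac1n)$, the function $\log f$ tends to $-\infty$ at both ends. So $f'/f$ takes every real value there. Thus for every $c\in\mathbb R$ there is a sequence $t_n\to0$ with $b(t_n)=\exp(c\,dt)$ at the point $(1,0,t_n)$.

If the groupoid were Hausdorff, we would get $b(0)=\exp(c\,dt)$ at $(1,0,0)$ for every $c$. This contradicts local injectivity of the exponential map of the isotropy group. ∎

**Remark.** Zakrzewski also studies $SU(n)$-covariant Poisson structures on $\mathbb C^n$, $n\ge2$, which differ from $r_M$ by an invariant term [Z, §8]. These are integrable for a simpler reason.

Lu's algebroid [L] of the action contains the cotangent algebroid as a subalgebroid. Its leaves are connected $SU(n)$-invariant submanifolds. Each is therefore the origin, a sphere $S^{2n-1}$, or an open ball or shell, possibly unbounded. All of these have $\pi_2=0$, so (CF1) and (CF2) give integrability.

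Together with Theorem 1, this shows that every Poisson configuration space in [Z] has a symplectic groupoid.
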